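\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\de}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Oriented Hurewicz morphisms without filling of shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The globular homology of a strict $\omega$-category is related to its
negative and positive corner homologies by Gaucher's two oriented Hurewicz
morphisms. A short construction of these morphisms is given. The source and
target maps of an $\omega$-category define a precubical set, so that each
morphism labels the faces of a cube. Such a labelling extends to an
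$\omega$-functor because composing in a globe means taking a maximum. The
difference of two of the resulting cubes is then a natural chain map into
the unnormalized corner complex. The construction uses no filling of
shells, no connections and no normalization theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Pratt \cite{Pratt}, one can model a concurrent machine by a
strict $\omega$-category, with execution paths as $1$-morphisms and
homotopies between them as higher morphisms. Building on the homological
methods of Goubault \cite{HDA}, Gaucher \cite{Gau} attached three homology
theories to such an object. The globular homology $H^{gl}_*$ detects
oriented loops, and the corner homologies $H^-_*$ and $H^+_*$ detect
branchings and mergings. The central result of \cite{Gau} is the
construction of natural maps $H^{gl}_*\to H^\pm_*$ which take a loop to its
two corners, by turning each $n$-morphism $x$ into a singular $n$-cube
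$\square_n^\pm x$ with interior $x$.

The proof in \cite[Sections 5--7]{Gau} has four stages. The freeness of the
$\omega$-category $I^n$ of the $n$-cube is used to fill shells. Fillers give
connections, and hence a simplicial structure on the corner complex. The
cube $\square_n^-x$ is built by induction, after a case-by-case check that
its $2n$ prescribed faces fit together. The outcome is a chain map only
modulo degenerate simplices, and the normalization theorem concludes. The
positive case is stated without proof. The operators $\square_n^-$ are
studied further in \cite{Coin}. A second approach \cite{sglob} goes through
a simplicial globular nerve, and also proceeds by filling shells.

Our purpose is to replace all this by a direct argument. We prove the
following statement for both signs $\eta$ at once
(Theorem~\ref{main}): \textit{the formula
\[
x\longmapsto(-\eta)^{n-1}\bigl(\square_n^\eta x-\square_n^\eta s_{n-1}x\bigr)
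\qquad(n\geq1),
\]
in which cubes not belonging to the corner complex count as zero, extends to
a natural chain map from the globular complex to the corner complex of sign
$\eta$.} This map lifts the one of \cite{Gau} from the normalized complex to
the unnormalized one. The only outside input is the description of $I^n$ by
sets of faces, which is already needed to define the corner homologies. The
freeness of $I^n$ is not used.

Several ingredients have antecedents. The cubes $\square_n^\eta x$ are
Gaucher's, as are the reduction to the free globe and the observation that
their faces are labelled by sources and targets of $x$
\cite{Gau,Coin,sglob}. What changes here is that the labels are written down
first, which makes the compatibility of faces automatic. The idea that one
face absorbs the others in a union appears in the description of the usual
folding operator by Al-Agl, Brown and Steiner
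\cite[Proposition 3.2]{ABS}. Hadzihasanovic folds simplices onto globes by
explicit maps of face posets \cite[8.8]{Had20}, and proves in general that
suitable maps of face posets induce $\omega$-functors
\cite[Theorem 6.2.35]{Had24}. Proposition~\ref{max} is an elementary
relative of that theorem. Subtracting a degenerate element is the basic
step of the classical normalization argument \cite[Section 8.3]{Weibel}.
That one subtraction suffices is closely related to Gaucher's observation
that $\square_nx$ is a simplicial homotopy between the cubes of $s_{n-1}x$
and $t_{n-1}x$ \cite[Section 3]{sglob}.

The paper is organized as follows. Section~\ref{ideas} recalls globes and
cubes and shows the argument informally in dimension $3$.
Section~\ref{homologies} recalls the three homology theories. The proof
occupies Sections~\ref{labels}, \ref{precubical} and \ref{construction}.
Section~\ref{comparison} checks that the maps obtained are those of
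\cite{Gau}, and Section~\ref{homotopy} records their behaviour under
homotopy.

\section{The geometric idea of the construction}\label{ideas}

\subsection{$\omega$-categories and globes}

The signs $-$ and $+$ are multiplied like $-1$ and $+1$. An
\textit{$\omega$-category} $\C$ is a set with maps $s_k=d_k^-$ and
$t_k=d_k^+$ from $\C$ to itself ($k\geq0$), and with compositions $x*_py$
defined when $t_px=s_py$. They satisfy
\begin{equation}\label{glob}
d_k^\beta d_l^\alpha=d_k^\beta\quad(k<l),\qquad\qquad
d_k^\beta d_l^\alpha=d_l^\alpha\quad(k\geq l),
\end{equation}
\begin{equation}\label{comp}
\begin{gathered}
s_p(x*_py)=s_px,\qquad t_p(x*_py)=t_py,\\
d_k^\alpha(x*_py)=d_k^\alpha x*_pd_k^\alpha y\quad(k\neq p),
\end{gathered}
\end{equation}
as well as the unit laws $s_px*_px=x=x*_pt_px$, associativity and
interchange. Every $x$ is fixed by $s_n$ and $t_n$ for some $n$, and the
least such $n$ is $\dim x$. We write $\C_n$ (resp.\ $\tau_n\C$) for the set
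of morphisms of dimension exactly $n$ (resp.\ at most $n$). An
$\omega$-functor $\C\to\D$ is \textit{non $1$-contracting} if it sends
$\C_1$ into $\D_1$.

The \textit{globe} $2_n$ consists of an $n$-morphism $e$ and of the $2n$
distinct morphisms $d_k^\alpha e$ with $k<n$. Every $x\in\tau_n\C$ is the
image of $e$ under a unique $\omega$-functor $2_n\to\C$. We order $2_n$ by
\[
a\leq b\quad\Longleftrightarrow\quad a=b\ \text{ or }\ \dim a<\dim b,
\]
so that $d_k^\alpha a\leq a$ for all $a$. The symbol $\max$ denotes the
greatest element of a subset, when there is one.

\subsection{The $\omega$-category $I^n$}

A \textit{precubical set} is a family of sets $(K_m)_{m\geq0}$ with maps
$\de_i^\alpha:K_m\to K_{m-1}$ for $1\leq i\leq m$, such that
$\de_i^\alpha\de_j^\beta=\de_{j-1}^\beta\de_i^\alpha$ for $i<j$. Let
$\Lambda^n=\{-,0,+\}^n$ be the set of faces of the $n$-cube. The dimension of
a word $w$ is its number of zeros, and $\de_i^\alpha w$ is obtained by
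replacing the $i$-th zero by $\alpha$. Thus $\Lambda^n$ is the precubical set
freely generated by the word $0_n=0\dots0$. Let $R(w)$ be the set formed by
$w$ and its iterated faces.

We use the following three properties of the $\omega$-category $I^n$
\cite[Theorem 1.3]{ABS}.
\begin{enumerate}
\item[(I1)] Its morphisms are subsets of $\Lambda^n$, and $X*_pY=X\cup Y$
whenever the composite is defined.
\item[(I2)] The sets $R(w)$ are morphisms, and every morphism is a composite
of them.
\item[(I3)] If $\dim w=m$, then $R(w)$ has dimension $m$, and for $m\geq1$
\[
d_{m-1}^\alpha R(w)=\bigcup_{i=1}^mR\bigl(\de_i^{(-)^{i-1}\alpha}w\bigr).
\]
\end{enumerate}
A \textit{singular $n$-cube} of $\C$ is an $\omega$-functor $c:I^n\to\C$. By
(I2) it is determined by its \textit{labels} $c(w):=c(R(w))$. Its face
$\de_i^\alpha c$ is the singular cube with labels
$(\de_i^\alpha c)(k_1\dots k_{n-1})=c(k_1\dots k_{i-1}\,\alpha\,k_i\dots k_{n-1})$.

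\subsection{The $3$-dimensional case, informally}

Let $x$ be a $3$-morphism. Put $x$ in the interior of a $3$-cube, and label
the six squares as follows.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{source of the cube}}
&\multicolumn{3}{c}{\text{target of the cube}}\\ \hline
\text{face}&{-}00&0{+}0&00{-}&{+}00&0{-}0&00{+}\\
\text{label}&s_1x&t_0x&s_2x&t_0x&t_2x&t_0x
\end{array}
\]
The greatest label is $s_2x$ on the source and $t_2x$ on the target. This
will be the reason why the labelling defines a singular cube $\square_3^-x$.
The alternating sum of its negative faces is
$\square_2^-s_1x-\square_2^-t_2x+\square_2^-s_2x$. The last two terms
represent the globular boundary of $x$. The first one is unwanted, but it is
exactly what remains of the sum when $x$ is replaced by $s_2x$. Hence
$\square_3^-x-\square_3^-s_2x$ has the right boundary.

\section{Globular homology and corner homologies}\label{homologies}

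\begin{defn}[\cite{Gau}]
The \textit{globular complex} of $\C$ is given by
\[
C_0^{gl}(\C)=\Z\C_0\oplus\Z\C_0,\qquad
C_n^{gl}(\C)=\Z\C_n=\Z\tau_n\C/\Z\tau_{n-1}\C\quad(n\geq1),
\]
with $\de^{gl}x=(s_0x,t_0x)$ for $x\in\C_1$ and $\de^{gl}=s_{n-1}-t_{n-1}$ in
degree $n\geq2$. Its homology is $H_*^{gl}(\C)$.
\end{defn}

The relation $\de^{gl}\de^{gl}=0$ fails precisely on those $2$-morphisms $x$
for which just one of $s_1x$ and $t_1x$ is $1$-dimensional. Since any $x$ has
the same $1$-source and $1$-target as $s_2x$, the definition gives a chain
complex if and only if
\begin{equation}\label{standing}
\dim s_1x=\dim t_1x\qquad\text{for all }x\in\C.
\end{equation}
This condition is thus implicit in \cite{Gau}, and it is understood whenever
we speak of $C_*^{gl}(\C)$. The later papers \cite{Coin,sglob} assume more,
namely that $\C$ is \textit{non-contracting}: both dimensions equal $1$ as
soon as $\dim x\geq1$.

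\begin{defn}[\cite{Gau}]
Let $\eta\in\{-,+\}$. An \textit{$\eta$-edge} is a word with one zero whose
other letters all equal $\eta$. The \textit{corner complex} $C_*^\eta(\C)$ is
the free abelian group on the singular cubes whose $\eta$-edges have
$1$-dimensional labels, with differential
$\de^\eta=\sum_i(-1)^{i-1}\de_i^\eta$. Its homology is $H_*^\eta(\C)$.
\end{defn}

In particular $C_0^\eta(\C)=\Z\C_0$. The condition on a cube is also phrased
in \cite{Gau} as the non-degeneracy of the cube and of its iterated
$\eta$-faces. This is equivalent, because the $\eta$-edges are among these
faces, and a degenerate one has an $\eta$-edge with a $0$-dimensional label.
All three complexes are functorial for non $1$-contracting
$\omega$-functors.

\section{Labellings of a cube with values in a globe}\label{labels}

\begin{prop}\label{max}
Let $\ell:\Lambda^n\to2_n$ be a map with $\dim\ell(w)\leq\dim w$ for all $w$.
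Suppose that for every $w$ of dimension $m\geq1$ and every sign $\alpha$,
\begin{equation}\label{test}
\max_{1\leq i\leq m}\ell\bigl(\de_i^{(-)^{i-1}\alpha}w\bigr)
=d_{m-1}^\alpha\ell(w).
\end{equation}
Then $L(X)=\max_{w\in X}\ell(w)$ defines an $\omega$-functor $L:I^n\to2_n$,
and $L(R(w))=\ell(w)$.
\end{prop}

\begin{proof}
First, \emph{composition in $2_n$ is the maximum}. Indeed, if $a*_pb$ is
defined, then $a$ or $b$ has dimension at most $p$, since otherwise
$t_pa=t_pe\neq s_pe=s_pb$. So $a=s_pb$ or $b=t_pa$, and the unit laws give
$a*_pb=\max(a,b)$.

Call $X\in I^n$ \emph{good} if $L$ is defined on $X$ and on all the
$d_k^\alpha X$, and if $L(d_k^\alpha X)=d_k^\alpha L(X)$ for all $k$ and
$\alpha$. Sources and targets of good morphisms are good by \eqref{glob}. If
$X$ and $Y$ are good and $t_pX=s_pY$, then $t_pL(X)=s_pL(Y)$, so that by (I1)
\begin{equation}\label{mult}
L(X*_pY)=\max(L(X),L(Y))=L(X)*_pL(Y).
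\end{equation}
For $k\neq p$ this also applies to $d_k^\alpha X$ and $d_k^\alpha Y$. Hence
$X*_pY$ is good by \eqref{comp}. In view of (I2) and \eqref{mult}, it only
remains to show that each $R(w)$ is good.

By \eqref{test}, the label of a face of $w$ is at most $\ell(w)$, so
$L(R(w))=\ell(w)$. We prove $L(d_k^\alpha R(w))=d_k^\alpha\ell(w)$ by
induction on $m=\dim w$. For $k\geq m$ both sides are $\ell(w)$. For $k=m-1$
this is (I3) together with \eqref{test}. For $k<m-1$, the morphism
$S=s_{m-1}R(w)$ is a composite of sets $R(v)$ with $\dim v<m$. It is
therefore good, and
\[
L(d_k^\alpha R(w))=L(d_k^\alpha S)=d_k^\alpha L(S)
=d_k^\alpha s_{m-1}\ell(w)=d_k^\alpha\ell(w).\qedhere
\]
\end{proof}

\section{A precubical set of morphisms}\label{precubical}

Fix a sign $\eta$. For $1\leq i\leq n$, define two maps from $\tau_n\C$ to
$\tau_{n-1}\C$ by
\begin{equation}\label{D}
D_{n,i}^{\eta}=d_{\min(i,n-1)}^{(-)^{i-1}\eta},\qquad\qquad
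D_{n,i}^{-\eta}=d_0^{-\eta}.
\end{equation}

\begin{prop}\label{cubeaxiom}
With these face maps, $(\tau_n\C)_{n\geq0}$ is a precubical set.
\end{prop}

\begin{proof}
Let $i<j\leq n$, and evaluate $D_{n-1,i}^\alpha D_{n,j}^\beta$ and
$D_{n-1,j-1}^\beta D_{n,i}^\alpha$ by \eqref{glob}. If $\alpha$ or $\beta$ is
$-\eta$, both equal $d_0^{-\eta}$. If $\alpha=\beta=\eta$, both equal
$d_i^{(-)^{i-1}\eta}$ when $i\leq n-2$, and both equal
$d_{n-2}^{(-)^{n}\eta}$ when $(i,j)=(n-1,n)$.
\end{proof}

Consequently each $x\in\tau_n\C$ determines a unique precubical map
$w\mapsto x_w$ from $\Lambda^n$ to $(\tau_m\C)_{m\geq0}$ with $x_{0_n}=x$.
This map is natural in $\C$.

\begin{prop}\label{cube}
For each $x\in\tau_n\C$ there is a unique singular $n$-cube
$\square_n^\eta x$ with labels $x_w$. It is natural in $\C$, each of its
$\eta$-edges is labelled by $s_1x$ or $t_1x$, and
\begin{equation}\label{face}
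\de_i^\alpha\,\square_n^\eta x=\square_{n-1}^\eta D_{n,i}^\alpha x .
\end{equation}
\end{prop}

\begin{proof}
For existence we may assume that $\C=2_n$ and $x=e$. It then suffices to
check \eqref{test} for $\ell(w)=e_w$. Let $\dim w=m\geq1$ and
$z=d_{m-1}^\alpha e_w$. If $m=1$, the only label to be considered is
$D_{1,1}^\alpha e_w=z$. If $m\geq2$, the labels are
\[
D_{m,i}^{(-)^{i-1}\alpha}e_w=
\begin{cases}
d_i^\alpha z&\text{if }(-)^{i-1}\alpha=\eta,\\
d_0^{-\eta}z&\text{otherwise.}
\end{cases}
\]
All of them are at most $z$. The first case occurs for $i=m-1$ or for $i=m$,
and it then gives $z$ itself. So \eqref{test} holds.

Uniqueness, naturality and \eqref{face} hold because they hold for labels.
The label of an $\eta$-edge lies in $\tau_1\C$, and it is obtained from $x$ by
applying maps $D_{m,i}^\eta$ with $m\geq2$. These are of the form $d_k^\pm$
with $k\geq1$, so the label is $s_1x$ or $t_1x$.
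\end{proof}

\section{The two Hurewicz morphisms}

\subsection{Construction in all dimensions}\label{construction}

Let $\C$ satisfy \eqref{standing}. For $n\geq1$ and $x\in\tau_n\C$, set
$[x]_n=\square_n^\eta x$ if $\dim s_1x=1$, and $[x]_n=0$ otherwise. By
Proposition~\ref{cube}, this is an element of $C_n^\eta(\C)$.

\begin{thm}\label{main}
Let $\eta\in\{-,+\}$. For every $\omega$-category $\C$ whose globular complex
is defined, the formulas
\[
h_0^\eta(a^-,a^+)=a^\eta,\qquad
h_n^\eta(x)=(-\eta)^{n-1}\bigl([x]_n-[s_{n-1}x]_n\bigr)\quad(n\geq1)
\]
define a chain map $h^\eta:C_*^{gl}(\C)\to C_*^\eta(\C)$, natural for non
$1$-contracting $\omega$-functors. They therefore induce natural linear maps
$H_n^{gl}(\C)\to H_n^\eta(\C)$ for all $n\geq0$.
\end{thm}

\begin{proof}
For $n\geq1$ the formula for $h_n^\eta$ vanishes on $\tau_{n-1}\C$, so it
defines a map on $C_n^{gl}(\C)$. A non $1$-contracting $\omega$-functor
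preserves $\dim s_1x$ and commutes with $\square_n^\eta$, which gives
naturality. For $x\in\C_1$ we have
$\de^\eta h_1^\eta x=d_0^\eta x=h_0^\eta\de^{gl}x$.

Let $n\geq2$. By \eqref{standing}, replacing $x$ by $d_k^\alpha x$ with
$k\geq1$ does not change $\dim s_1x$. So \eqref{face} gives
\[
\de^\eta[x]_n=
\sum_{i=1}^{n-2}(-1)^{i-1}\bigl[d_i^{(-)^{i-1}\eta}x\bigr]_{n-1}
-\eta\bigl([s_{n-1}x]_{n-1}-[t_{n-1}x]_{n-1}\bigr).
\]
When $x$ is replaced by $s_{n-1}x$, the sum over $i$ is unchanged and the
last term vanishes. Subtracting, we get
\[
\de^\eta h_n^\eta x
=(-\eta)^{n}\bigl([s_{n-1}x]_{n-1}-[t_{n-1}x]_{n-1}\bigr)
=h_{n-1}^\eta(s_{n-1}x-t_{n-1}x),
\]
where the second equality holds because $s_{n-2}s_{n-1}x=s_{n-2}t_{n-1}x$.
\end{proof}

\subsection{Comparison with the original construction}\label{comparison}

The construction is now complete. Degeneracies and connections are recalled
only in order to state the original definition. For a singular $(n-1)$-cube
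$c$, they have the labels
\[
(\epsilon_nc)(vk)=c(v),\quad
(\Gamma_{n-1}^-c)(ukl)=c(u\max(k,l)),\quad
(\Gamma_{n-1}^+c)(ukl)=c(u\min(k,l)),
\]
where $u,v$ are words and $k,l$ are letters, ordered by $-<0<+$. One reads
off
\begin{equation}\label{conn}
\begin{gathered}
\de_i^\alpha\Gamma_{n-1}^\eta=\Gamma_{n-2}^\eta\de_i^\alpha\qquad(i\leq n-2),\\
\de_i^\eta\Gamma_{n-1}^\eta=\mathrm{Id},\qquad
\de_i^{-\eta}\Gamma_{n-1}^\eta=\epsilon_{n-1}\de_{n-1}^{-\eta}\qquad(i=n-1,n).
\end{gathered}
\end{equation}
In \cite[Section 7.3]{Gau}, the cube attached to $x$ has interior $x$, and for
$n\geq2$ its faces are prescribed by the recursion\footnote{For $\eta=+$ the
arXiv version of \cite{Gau} prints $\de_{n-1}^+$ in the last relation. The
square $\square_2^+$ drawn there shows that $\de_{n-1}^-$ is meant.}
\begin{equation}\label{rec}
\begin{aligned}
\de_i^\alpha\square_n^\eta
&=\Gamma_{n-2}^\eta\de_i^\alpha\square_{n-1}^\eta s_{n-1}&&(i\leq n-2),\\
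\de_i^\eta\square_n^\eta
&=\square_{n-1}^\eta d_{n-1}^{(-)^{i-1}\eta}&&(i=n-1,n),\\
\de_i^{-\eta}\square_n^\eta
&=\epsilon_{n-1}\de_{n-1}^{-\eta}\square_{n-1}^\eta s_{n-1}&&(i=n-1,n).
\end{aligned}
\end{equation}
These conditions determine all the labels.

\begin{prop}
The cubes of Proposition~\ref{cube} satisfy
$\square_n^\eta y=\Gamma_{n-1}^\eta\square_{n-1}^\eta y$ for $n\geq2$ and
$y\in\tau_{n-1}\C$. They also satisfy \eqref{rec}, so they are the cubes of
\cite{Gau}.
\end{prop}

\begin{proof}
Both sides of the first identity have interior $y$. We compare their faces
using \eqref{face} and \eqref{conn}. For $i\geq n-1$, both faces
$\de_i^\eta$ are $\square_{n-1}^\eta y$, and both faces $\de_i^{-\eta}$ are
constant at $d_0^{-\eta}y$. For $i\leq n-2$, put
$y'=D_{n,i}^\alpha y=D_{n-1,i}^\alpha y$. The two faces $\de_i^\alpha$ are
$\square_{n-1}^\eta y'$ and $\Gamma_{n-2}^\eta\square_{n-2}^\eta y'$, which
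agree by induction on $n$.

The second line of \eqref{rec} is \eqref{face}. The faces of
$\square_n^\eta x$ in the other two lines do not change when $x$ is replaced
by $s_{n-1}x$. These lines therefore follow from the first identity and
\eqref{conn}.
\end{proof}

In positive degree, the Hurewicz morphism of \cite{Gau} sends $x$ to the
class of $\square_n^\eta x$ in the normalized corner complex, that is, modulo
the connections of sign $\eta$. As is pointed out in \cite[Section 2]{Coin},
this presupposes that $\C$ is non-contracting. Our correction term
$[s_{n-1}x]_n$ is zero for $n=1$ and is such a connection for $n\geq2$. Hence:

\begin{cor}
For a non-contracting $\omega$-category, the composite of $h^-$ with the
projection onto the normalized corner complex is the negative Hurewicz
morphism of \cite{Gau}. The same holds for $h^+$ and the positive one, up to
the factor $(-1)^{n-1}$ in degree $n\geq1$. \qed
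\end{cor}

This factor is omitted in \cite{Gau}. It makes the positive map commute with
the differentials exactly, rather than up to sign.

\section{Invariance under homotopy}\label{homotopy}

For completeness we add the invariance of globular homology, also proved in
\cite{Gau}, and its consequence for the Hurewicz morphisms.

\begin{defn}[\cite{Gau}]
Two non $1$-contracting $\omega$-functors $f,g:\C\to\D$ are
\textit{homotopic} if they agree on $\C_0$ and if there are linear maps
$k_n:C_n^{gl}(\C)\to C_{n+1}^{gl}(\D)$ for $n\geq1$ such that $f_*-g_*$ equals
$\de^{gl}k_1$ in degree $1$ and $\de^{gl}k_n+k_{n-1}\de^{gl}$ in each degree
$n\geq2$.
\end{defn}

\begin{cor}
Homotopic $\omega$-functors $f,g:\C\to\D$ induce the same map on
$H_*^{gl}(\C)$, and the same map on the image of $H_*^{gl}(\C)$ in
$H_*^\eta(\C)$.
\end{cor}

\begin{proof}
With $k_0=0$, the family $k$ is a chain homotopy between $f_*$ and $g_*$. By
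Theorem~\ref{main}, $h^\eta k$ is then a chain homotopy between $f_*h^\eta$
and $g_*h^\eta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABS} F.~A. Al-Agl, R.~Brown and R.~Steiner, Multiple categories: the
equivalence of a globular and a cubical approach, \textit{Adv. Math.} 170
(2002), 71--118. arXiv:math/0007009.

\bibitem{Gau} P.~Gaucher, Homotopy invariants of higher dimensional
categories and concurrency in computer science, \textit{Math. Structures
Comput. Sci.} 10 (2000), 481--524. arXiv:math/9902151.

\bibitem{Coin} P.~Gaucher, Combinatorics of branchings in higher dimensional
automata, \textit{Theory Appl. Categ.} 8 (2001), 324--376.
arXiv:math/9912059.

\bibitem{sglob} P.~Gaucher, About the globular homology of higher dimensional
automata, \textit{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 43 (2002),
107--156. arXiv:math/0002216.

\bibitem{HDA} E.~Goubault, \textit{The Geometry of Concurrency}, PhD thesis,
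1995.

\bibitem{Had20} A.~Hadzihasanovic, Diagrammatic sets and rewriting in weak
higher categories, 2020. arXiv:2007.14505.

\bibitem{Had24} A.~Hadzihasanovic, \textit{Combinatorics of
higher-categorical diagrams}, 2024. arXiv:2404.07273.

\bibitem{Pratt} V.~Pratt, Modeling concurrency with geometry, in
\textit{Proc. 18th ACM Symposium on Principles of Programming Languages},
1991, 311--322.

\bibitem{Weibel} C.~A. Weibel, \textit{An Introduction to Homological
Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
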